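\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Linear Precoding in Wideband Non-Cooperative Games:\\
A Short Proof without Majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scutari, Palomar and Barbarossa studied two games in which interfering
wideband links choose linear precoders, subject to power and spectral mask
constraints. The payoff is mutual information in the first game, and the
transmission rate with finite constellations in the second. Their main
theorem reduces both games to one vector power control game, by showing that
transmission over the frequency bins is optimal. Their proof for the second
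game rests on majorization theory. We prove the whole theorem with a single
chain of inequalities, using only Gram--Schmidt orthogonalization, the
Cauchy--Schwarz inequality and two textbook facts on determinants. The proof
also covers channels with spectral nulls. As a separate matter, we show by a
two-user example that the per-carrier uniqueness condition stated in the same
paper is not sufficient.
\end{abstract}

\section{Introduction and Motivation}

Consider $Q$ links that use the same band and do not cooperate. Source $q$
applies an $N\times N$ precoder $\mb F_q$ to a block $\mb s_q$ of uncorrelated
unit-energy symbols, and its destination observes
\begin{equation}\label{eq:io}
\mb y_q=\mb H_{qq}\mb F_q\mb s_q+\sum_{r\ne q}\mb H_{rq}\mb F_r\mb s_r+\mb w_q ,
\end{equation}
where $\mb H_{rq}$ is the channel from source $r$ to destination $q$ and
$\mb w_q$ is white Gaussian noise. Interference is treated as noise. Scutari,
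Palomar and Barbarossa \cite{SPB1} posed two competitive design problems for
this system. Each link maximizes either P.1) its mutual information, or P.2)
its transmission rate at a prescribed error probability, measured by the gap
approximation. Their main result \cite[Theorem~1]{SPB1} is that both games are
solved by channel-diagonalizing precoders, with powers given by a Nash
equilibrium (NE) of a vector game.

For P.1 this follows from Hadamard's inequality. The difficulty lies in P.2,
whose payoff is not a determinant: it depends on the individual diagonal
entries of the mean square error (MSE) matrix. The proof in
\cite[Appendix~A.2]{SPB1} takes from \cite{PB} the Schur-concavity of the
negative rate as a function of those entries. It fixes an optimal precoder by
compactness and reformulates the problem three times. Along the way it uses
Schur's theorem on the diagonal of a Hermitian matrix, Horn's converse to that
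theorem, and the Schur-convexity of a second objective.

Related work includes \cite[Remark~1]{SPB3}, which refers back to this method
for general multi-antenna channels. For a single link, Li, Lin, Tsai and
Vaidyanathan \cite{LLTV} use Hadamard's inequality and the Poincar\'e
separation theorem, under a high bit rate assumption. Joint bit loading and
precoding for a single link with decision feedback is treated in \cite{BPO}
and, for zero-forcing receivers, in \cite{WCV}.

The contribution of this paper is a direct proof that treats P.1 and P.2
together. We bound the payoff of P.2 by a determinant (Lemma~\ref{lem:gap}),
after which the Hadamard argument given for P.1 in
\cite[Appendix~A.1]{SPB1} serves both games. The bound itself is implicit in
\cite{PB,SPB1}, where it comes from Schur-concavity and Schur's theorem. Here
it is proved from scratch in a few lines, by a triangular factorization. Such
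factorizations are the classical tool of minimum MSE decision feedback
equalization \cite{CF,VG}. The step we add is to put the gap on the diagonal of
the matrix \emph{before} factoring it, so that the bound holds one factor at a
time. We have not found this proof in the literature.

Section~\ref{sec:model} defines the games and Section~\ref{sec:main} states the
theorem, whose complete proof is Appendix~\ref{app:main}.
Section~\ref{sec:ne}, on which that proof does not depend, examines the
existence and uniqueness claims of \cite{SPB1}. Section~\ref{sec:end} concludes.

\section{System Model and Problem Formulation}\label{sec:model}

The model and the payoffs are those of \cite{SPB1}. Logarithms are to base
two, $\Omega\triangleq\{1,\dots,Q\}$, and $k$ ranges over $\{1,\dots,N\}$.

\subsection{System model}

A cyclic prefix makes every channel matrix circulant. Thus
\[
\mb H_{rq}=\mb W\mb D_{rq}\mb W^H ,
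\]
where $\mb W$ is the unitary IFFT matrix and $\mb D_{rq}$ is an arbitrary
complex diagonal matrix, which includes the path loss. The noise $\mb w_q$ has
covariance $\sigma_q^2\mb I$, with $\sigma_q^2>0$. User $q$ has a power budget
$P_q>0$ and a spectral mask $\overline p_q^{\max}(k)\in[0,+\infty]$. Its
admissible precoders form the set
\[
\mathscr F_q\triangleq\Big\{\mb F\in\mathbb C^{N\times N}:\
\tfrac1N\Tr(\mb F\mb F^H)\le P_q,\quad
[\mb W^H\mb F\mb F^H\mb W]_{kk}\le\overline p_q^{\max}(k)\ \ \forall k\Big\}.
\]

\subsection{Problem formulation}

In both games, player $q\in\Omega$ chooses $\mb F_q\in\mathscr F_q$, and
$\mb F_{-q}$ denotes the choices of the others. A solution, or NE, is an
admissible profile at which no player can raise its payoff by changing only
its own strategy. Both payoffs depend on the positive semidefinite matrix
\[
\mb B_q\triangleq\mb F_q^H\mb H_{qq}^H\mb R_{-q}^{-1}\mb H_{qq}\mb F_q,
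\qquad\text{where}\quad
\mb R_{-q}\triangleq\sigma_q^2\mb I+\sum_{r\ne q}\mb H_{rq}\mb F_r\mb F_r^H\mb H_{rq}^H .
\]

\subsubsection{The mutual information game}

In game $\mathscr G_1$ the payoff of player $q$ is
\begin{equation}\label{eq:I}
\mathrm I_q(\mb F_q,\mb F_{-q})=\frac1N\log\det(\mb I+\mb B_q).
\end{equation}

\subsubsection{The transmission rate game}

In game $\mathscr G_2$ each destination uses the Wiener filter. The
constellation family and the target error probability determine a gap
$\Gamma_q\ge1$, and the payoff of player $q$ is
\begin{equation}\label{eq:r}
\mathrm r_q(\mb F_q,\mb F_{-q})=\frac1N\sum_{k=1}^N
\log\Big(1+\frac{\mathrm{SINR}_{k,q}}{\Gamma_q}\Big),
\qquad
\mathrm{SINR}_{k,q}=\frac1{[(\mb I+\mb B_q)^{-1}]_{kk}}-1 .
\end{equation}

\section{Optimality of Diagonal Transmission}\label{sec:main}

Let $H_{rq}(k)\triangleq[\mb D_{rq}]_{kk}\sqrt{P_r/\sigma_q^2}$ and
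$p_q^{\max}(k)\triangleq\overline p_q^{\max}(k)/P_q$. In the vector game
$\mathscr G$, player $q$ chooses a power allocation in
\[
\mathscr P_q\triangleq\Big\{\mb p_q\in\mathbb R^N:\
\frac1N\sum_{k=1}^Np_q(k)\le1,\quad 0\le p_q(k)\le p_q^{\max}(k)\ \ \forall k\Big\}
\]
and receives
\begin{equation}\label{eq:R}
R_q(\mb p_q,\mb p_{-q})=\frac1N\sum_{k=1}^N
\log\Big(1+\frac{\lambda_q(k)\,p_q(k)}{\Gamma_q}\Big),
\qquad
\lambda_q(k)\triangleq\frac{|H_{qq}(k)|^2}{1+\sum_{r\ne q}|H_{rq}(k)|^2p_r(k)} .
\end{equation}
To each $\mb p_q\in\mathscr P_q$ corresponds the admissible diagonalizing
precoder\footnote{The factor $\sqrt{P_q}$ is not displayed in
\cite[Theorem~1]{SPB1}. It is needed because $\mathscr P_q$ is normalized to
unit power.}
\begin{equation}\label{eq:lift}
\mb F_q^{\circ}(\mb p_q)\triangleq\sqrt{P_q}\;\mb W\diag(\mb p_q)^{1/2}\in\mathscr F_q .
\end{equation}

\begin{theorem}\label{th:main}
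Consider either $\mathscr G_1$, with $U_q\triangleq\mathrm I_q$ and
$\Gamma_q\triangleq1$, or $\mathscr G_2$, with $U_q\triangleq\mathrm r_q$.
\begin{enumerate}
\item[(a)] Suppose that $\mb F_r=\mb F_r^\circ(\mb p_r)$, with
$\mb p_r\in\mathscr P_r$, for all $r\ne q$. For any $\mb F_q\in\mathscr F_q$,
the vector $\mb x$ with entries
$x(k)\triangleq[\mb W^H\mb F_q\mb F_q^H\mb W]_{kk}/P_q$ lies in $\mathscr P_q$, and
\begin{equation}\label{eq:dom}
U_q(\mb F_q,\mb F_{-q})\ \le\ R_q(\mb x,\mb p_{-q})\ =\
U_q\big(\mb F_q^\circ(\mb x),\mb F_{-q}\big).
\end{equation}
\item[(b)] A profile $(\mb p_q)_{q\in\Omega}\in\mathscr P_1\times\dots\times\mathscr P_Q$
is a NE of $\mathscr G$ if and only if $(\mb F_q^\circ(\mb p_q))_{q\in\Omega}$
is a NE of the matrix-valued game. Every player has the same payoff at the
two profiles.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof is given in Appendix~\ref{app:main}.
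\end{proof}

\noindent\textbf{Remark 1 -- Relation to the original statement.}
The ``only if'' half of (b) is \cite[Theorem~1]{SPB1}, for all channels, power
budgets, masks and gaps allowed there. Part (a) contains the best-response
property established in its proof. Against diagonalizing opponents, every
precoder is matched or beaten by the diagonalizing precoder \emph{with the same
power spectrum}. The constraints involve only that spectrum, so the masks
require no separate argument.

\medskip
\noindent\textbf{Remark 2 -- Spectral nulls.}
The argument for $\mathscr G_2$ in \cite{SPB1} parametrizes the precoder
through the numbers $\lambda_q(k)^{-1/2}$. We never divide by a channel gain,
so $H_{qq}(k)=0$ is allowed.

\section{Existence and Uniqueness of the Equilibrium}\label{sec:ne}

Existence follows as in \cite{SPB1} from Rosen's theorem
\cite[Theorem~1]{Rosen}: a game has a NE if its strategy sets are nonempty
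compact convex subsets of Euclidean spaces, and each payoff is continuous in
the profile and concave in the player's own strategy. Game $\mathscr G$ has
these properties. By Theorem~\ref{th:main}, both $\mathscr G_1$ and
$\mathscr G_2$ therefore have a NE of the form \eqref{eq:lift}.

The uniqueness claim of \cite{SPB1} needs a correction. To state it, assume
that all $H_{qq}(k)\ne0$, and let $\mathcal D_q$ be the set of carriers on
which user $q$ puts positive power in its best response to some admissible
$\mb p_{-q}$. Define $Q\times Q$ matrices by
\[
[\mb H(k)]_{qr}\triangleq
\begin{cases}
\Gamma_q\,|H_{rq}(k)|^2/|H_{qq}(k)|^2,& r\ne q,\ k\in\mathcal D_q\cap\mathcal D_r,\\
0,&\text{otherwise},
\end{cases}
\qquad
[\mb H^{\max}]_{qr}\triangleq\max_k\,[\mb H(k)]_{qr}.
\]
With $\rho$ denoting the spectral radius, Theorem~2 and Corollary~1 of
\cite{SPB1} assert uniqueness of the NE under, respectively,
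\begin{gather}
\rho(\mb H(k))<1\quad\text{for all }k,\tag{C1}\label{C1}\\
\rho(\mb H^{\max})<1.\tag{C2}\label{C2}
\end{gather}

\begin{proposition}\label{prop:uniq}
Condition \eqref{C1} does not imply that $\mathscr G$ has a unique NE, even
for $Q=N=2$. Condition \eqref{C2} does.
\end{proposition}

\begin{proof}
The proof is given in Appendix~\ref{app:uniq}.
\end{proof}

\noindent\textbf{Remark 3 -- Comparison with earlier work.}
The sufficiency of \eqref{C2} is known. It is proved independently of
\eqref{C1} in \cite{SPB2} (see also \cite{LP}), and we include a condensed form
of that argument for completeness. It is also known that two-user games can
have several equilibria; see the account in \cite{MBML}, which quotes
\eqref{C1} as sufficient. We are not aware of an earlier counterexample to
\eqref{C1}.

\section{Conclusions}\label{sec:end}

The transmission rate of a linear receiver with gap $\Gamma\ge1$ never exceeds
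the mutual information of the same link with its signal power divided by
$\Gamma$. One triangular factorization shows this, and Hadamard's inequality
then gives the diagonalization theorem of \cite{SPB1} for both games at once.
The resulting vector game always has an equilibrium, which is unique under
\eqref{C2} but need not be unique under \eqref{C1}.

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

We use two textbook facts \cite{HJ}. The first is the identity
$\det(\mb I+\mb A^H\mb A)=\det(\mb I+\mb A\mb A^H)$. The second is Hadamard's
inequality: $\det\mb M\le\prod_k[\mb M]_{kk}$ for positive definite $\mb M$.

\begin{lemma}\label{lem:gap}
Let $\mb B\in\mathbb C^{N\times N}$ be positive semidefinite, let $\Gamma\ge1$,
and put $s_k\triangleq1/[(\mb I+\mb B)^{-1}]_{kk}-1$. Then
\[
\prod_{k=1}^N\Big(1+\frac{s_k}{\Gamma}\Big)\le\det\Big(\mb I+\frac{\mb B}{\Gamma}\Big).
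\]
\end{lemma}

\begin{proof}
Let $\mb X=\mb I+\mb B$ and $\mb Y=\Gamma\mb I+\mb B$. Apply Gram--Schmidt,
without normalization, to the standard basis $\mb e_1,\dots,\mb e_N$ in the
inner product $\mb u^H\mb Y\mb v$. This gives a triangular matrix
$\mb T=[\mb t_1,\dots,\mb t_N]$ with unit diagonal such that
$\mb T^H\mb Y\mb T$ is diagonal. Hence $\det\mb Y=\prod_k\mb t_k^H\mb Y\mb t_k$.

The $k$-th entry of $\mb t_k$ is $1$. Therefore $\|\mb t_k\|^2\ge1$ and, by
Cauchy--Schwarz in the inner product $\mb u^H\mb X\mb v$,
\[
1=\big|(\mb X^{-1}\mb e_k)^H\mb X\mb t_k\big|^2
\le[\mb X^{-1}]_{kk}\;\mb t_k^H\mb X\mb t_k .
\]
It follows that
\[
\mb t_k^H\mb Y\mb t_k=(\Gamma-1)\|\mb t_k\|^2+\mb t_k^H\mb X\mb t_k
\ \ge\ \Gamma-1+\frac1{[\mb X^{-1}]_{kk}}=\Gamma+s_k>0 .
\]
Multiply over $k$ and divide by $\Gamma^N$.
\end{proof}

\noindent\textbf{Part (a).}
Since $\mb W$ is unitary, the constraints defining $\mathscr F_q$ say exactly
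that $\mb x\in\mathscr P_q$. Let
$\boldsymbol\Lambda=\diag(\lambda_q(1),\dots,\lambda_q(N))$. Substituting
\eqref{eq:lift} for the other users gives
$\mb H_{qq}^H\mb R_{-q}^{-1}\mb H_{qq}=\mb W\boldsymbol\Lambda\mb W^H/P_q$.
So the matrix $\mb A\triangleq\boldsymbol\Lambda^{1/2}\mb W^H\mb F_q/\sqrt{P_q}$
satisfies $\mb A^H\mb A=\mb B_q$ and $[\mb A\mb A^H]_{kk}=\lambda_q(k)x(k)$. Then
\begin{align*}
N\,U_q(\mb F_q,\mb F_{-q})
&\le\log\det\Big(\mb I+\frac{\mb A^H\mb A}{\Gamma_q}\Big)
=\log\det\Big(\mb I+\frac{\mb A\mb A^H}{\Gamma_q}\Big)\\
&\le\sum_{k=1}^N\log\Big(1+\frac{\lambda_q(k)x(k)}{\Gamma_q}\Big)
=N\,R_q(\mb x,\mb p_{-q}).
\end{align*}
The first step is the definition \eqref{eq:I} for $\mathscr G_1$, and
Lemma~\ref{lem:gap} for $\mathscr G_2$. The second inequality is Hadamard's.
Finally, for any $\mb x\in\mathscr P_q$, the precoder $\mb F_q^\circ(\mb x)$
gives the diagonal matrix $\mb B_q=\boldsymbol\Lambda\diag(\mb x)$. The payoff
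\eqref{eq:I} or \eqref{eq:r} then equals $R_q(\mb x,\mb p_{-q})$.

\medskip
\noindent\textbf{Part (b).}
By the equality in \eqref{eq:dom}, the two games have the same payoffs on
corresponding profiles, so a profitable deviation $\mb x$ in $\mathscr G$ gives
a profitable deviation $\mb F_q^\circ(\mb x)$ in the matrix-valued game. By the
inequality in \eqref{eq:dom}, a profitable deviation $\mb F_q$ in the
matrix-valued game gives a profitable deviation $\mb x$ in $\mathscr G$.\qed

\section{Proof of Proposition~\ref{prop:uniq}}\label{app:uniq}

Write $n_q(k)\triangleq\Gamma_q/\lambda_q(k)$. If $\sum_kp_q^{\max}(k)\le N$,
the best response of user $q$ is always its mask. Otherwise it is the classical
waterfilling allocation
\begin{equation}\label{eq:wf}
p_q(k)=\big[\mu_q-n_q(k)\big]_0^{p_q^{\max}(k)},
\qquad\text{with $\mu_q$ such that }\sum_kp_q(k)=N,
\end{equation}
where $[\,\cdot\,]_a^b$ clips its argument to $[a,b]$.

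\subsection{Condition (C1) is not sufficient}

Take $Q=N=2$, $\Gamma_1=\Gamma_2=1$, no masks, and the gains
\[
\begin{array}{c|cccc}
 &|H_{11}(k)|^2&|H_{21}(k)|^2&|H_{22}(k)|^2&|H_{12}(k)|^2\\ \hline
k=1&1&3&1/4&0\\
k=2&1/4&0&1&3
\end{array}
\]
Then $\mb n_1=(1+3p_2(1),\,4)$ and $\mb n_2=(4,\,1+3p_1(2))$. By \eqref{eq:wf},
a user puts its whole budget $2$ on one carrier whenever $n_q$ is smaller there
by at least $2$. Both of the following profiles are therefore equilibria:
\begin{align*}
\mb p_1&=(2,0),&\mb p_2&=(0,2),&\text{for which}\quad\mb n_1&=(1,4),&\mb n_2&=(4,1);\\
\mb p_1&=(0,2),&\mb p_2&=(2,0),&\text{for which}\quad\mb n_1&=(7,4),&\mb n_2&=(4,7).
\end{align*}
In particular $\mathcal D_1=\mathcal D_2=\{1,2\}$, so that
\[
\mb H(1)=\begin{pmatrix}0&3\\0&0\end{pmatrix},\qquad
\mb H(2)=\begin{pmatrix}0&0\\3&0\end{pmatrix}.
\]
Both spectral radii are zero, and \eqref{C1} holds. The differences between the
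levels are $3>2$, so both equilibria and \eqref{C1} persist under small changes
of the gains. The example thus does not depend on having zero cross gains.

The faulty step in \cite[Appendix~B.2]{SPB1} is the passage to the vector
inequality $(\mb I-\overline{\mb H})\boldsymbol\Delta\le\mb 0$, in the notation
used there. The preceding argument supplies this inequality for just one
carrier per user, but it is then used in all $NQ$ coordinates.

\subsection{Condition (C2) is sufficient}

Let $\mb p$ and $\mb p'$ be equilibria, and put
$\boldsymbol\delta_q=\mb p_q-\mb p_q'$ and $u_q=\|\boldsymbol\delta_q\|_2$.
Suppose that $u_q>0$. Then \eqref{eq:wf} holds for user $q$ at both profiles.
Clipping is nondecreasing and $1$-Lipschitz, so
\[
\delta_q(k)^2\le\delta_q(k)\Big(\mu_q-\mu_q'
-\sum_{r\ne q}\Gamma_q\frac{|H_{rq}(k)|^2}{|H_{qq}(k)|^2}\,\delta_r(k)\Big).
\]
Sum over $k$. The water levels drop out because $\sum_k\delta_q(k)=0$, and
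$\delta_q(k)\delta_r(k)=0$ unless $k\in\mathcal D_q\cap\mathcal D_r$.
Cauchy--Schwarz now gives $u_q\le\sum_r[\mb H^{\max}]_{qr}u_r$, which also
holds trivially if $u_q=0$. Since $\mb H^{\max}$ is nonnegative, iteration
yields $\mb 0\le\mb u\le(\mb H^{\max})^m\mb u$ entrywise, for every $m\ge1$.
Under \eqref{C2} the right side tends to zero, so $\mb p=\mb p'$.\qed

\end{document}
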